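\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Vc}{V_{\rm c}}
\newcommand{\Vq}{V_{\rm q}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{GHZ states and local measurements are nearly optimal in every quantum sensing network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How much entanglement does a network of quantum sensors need to estimate an arbitrary collection of functions of its unitarily encoded parameters? We prove that, up to a constant factor, one GHZ state per repeat is always enough. Given any protocol, with unrestricted entanglement, ancillas and global measurements, we construct one that uses the same resources and retains at least a quarter of its Fisher information matrix. It needs only randomized GHZ states, one ancilla qubit per sensor, and local measurements. The generators need not commute, and the factor of four is optimal. With no ancillas at all, a factor of six suffices. When the quantities of interest are local, product states without ancillas lose at most a factor of three in variance, and this too is optimal. The main tool is a dimension-independent inequality: every multipartite state has a separable counterpart with the same marginals and at least half the variance for every one-body observable.
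\end{abstract}
\maketitle

Distributing entanglement is among the hardest tasks in building a network of clocks or field sensors \cite{komar,baumgratz}, so it matters how much precision that entanglement can buy. Proctor, Knott and Dunningham \cite{pkd} gave a general answer when the aim is to estimate the local parameters themselves. If the generators commute, separable probes and local measurements are optimal. Otherwise the same holds once each sensor has an ancilla as large as itself, which may double the resources. Their theorems leave two questions open. What is entanglement worth for non-commuting generators at \emph{equal} resources, without ancillas? And what states and measurements are needed for \emph{global} functions of the parameters, where the advantage of entanglement can grow with the network?

For a single function, optimal protocols are now known for qubit sensors \cite{eldredge,ehrenberg} and for general Hamiltonians \cite{abbas}. For several functions, particular strategies and probe constructions have been studied with commuting generators \cite{rubio,bringewatt,chenyuan}. Most recently, Conlon \emph{et al.}~\cite{conlon} expressed the exact optimum as a semidefinite program (see also Ref.~\cite{gorecki}). Their general solution purifies an arbitrary state of the whole network and measures it jointly, so it does not limit the entanglement required. On the measurement side, Mao \emph{et al.}~\cite{mao} showed that adaptive single-qubit measurements come within a factor $4n$ of the quantum Cram\'er-Rao bound for every pure state of $n$ qubits, and that a constant factor is possible for Haar-typical states.

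In this letter we answer both questions with constants that hold for all networks. For local quantities, the advantage of entanglement and ancillas together is at most a factor of three in variance, at equal resources. For arbitrary quantities, everything beyond GHZ states, one ancilla qubit per sensor, and local measurements is worth at most a factor of four. Neither constant can be improved. Both results therefore hold however many sensors, levels, parameters or functions there are.

\vspace{0.1cm}
\noindent{\bf Multi-parameter estimation --}
We work in the local setting, in which $\bs\phi\in\mathbb R^d$ is close to a known operating point $\bs\phi_0$ and the experiment is repeated $\mu$ times. In each repeat, a \emph{protocol} $\cP$ draws a classical setting from a fixed distribution. The setting selects a probe, possibly entangled with ancillas, and a measurement to be made after the evolution $U_{\bs\phi}$. Settings are recorded, so the classical Fisher information matrix $\I$ of $\cP$ is the average of those of its settings. The protocols of Ref.~\cite{pkd} have a single setting. We allow several because, for example, no single pure state of a qubit is sensitive to three independent rotations.

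Let the functions of interest have gradients $w_1,\dots,w_r$ at $\bs\phi_0$, with any weights absorbed, and put $W=\sum_iw_iw_i^T$. The least total variance of locally unbiased estimators of these functions is $E_W(\I)/\mu$, where
\begin{equation}
E_W(\I)=\sum_i\sup_{v\in\mathbb R^d}\left(2w_i^Tv-v^T\I v\right).
\label{eq:cost}
\end{equation}
This depends on the $w_i$ only through $W$. It equals $\Tr(W\I^{-1})$ for invertible $\I$, and it also covers singular $\I$ and nuisance parameters. We write $E_W(\cP)$ for $E_W(\I)$. By Eq.~\eqref{eq:cost}, the matrix inequality $\I'\ge\I/c$ implies $E_W(\I')\le cE_W(\I)$ for every $W$.

\vspace{0.1cm}
\noindent{\bf Quantum sensing networks --}
Following Ref.~\cite{pkd}, a quantum sensing network (QSN) has $s$ sensors, with Hilbert space $\bigotimes_k\mathcal H_k$ and evolution $U_{\bs\phi}=\bigotimes_kU_k(\bs\phi_{[k]})$. The blocks $\bs\phi_{[k]}$ partition $\bs\phi$. We take each $\mathcal H_k$ to be finite dimensional. Optical modes may be truncated, and none of our constants depends on the cutoff. Each sensor has a resource observable $R_k$, such as its photon or atom number, that commutes with the evolution. The resource count of Ref.~\cite{pkd} is the mean of $\sum_kR_k$.

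The generators are $H_j=iU_{\bs\phi}^\dagger\partial_jU_{\bs\phi}$, evaluated at $\bs\phi_0$. Since $U_{\bs\phi_0}$ is a known product of local unitaries, we absorb it into the measurement. A displacement $\epsilon v$ of the parameters then acts, to first order, as $1-i\epsilon X$ with $X=\sum_jv_jH_j$. This $X$ is a \emph{one-body observable}, meaning a sum $\sum_kX_k$ of Hermitian operators on single sensors, and it commutes with every $R_k$. We abbreviate $v^T\I v$ by $\I(X)$.

Let $\rho$ be the state of the sensors in $\cP$, averaged over the settings. Applying the quantum Cram\'er-Rao bound \cite{helstrom,braunstein} to a purification of each probe, and using concavity of the variance, gives
\begin{equation}
\I\le\Gamma_\rho,\qquad v^T\Gamma_\rho v:=4\Var_\rho X .
\label{eq:qcrb}
\end{equation}
Our protocols will be compared with $\Gamma_\rho$, so the guarantees hold whether or not this bound is attainable.

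\vspace{0.1cm}
\noindent{\bf QSNs with local quantities of interest --}
Suppose first that each function depends on the parameters of just one sensor, so that $W$ is block diagonal. This includes all the weightings treated by the two theorems of Ref.~\cite{pkd}. In this case all entanglement, including that with ancillas, can be removed at a bounded cost in precision and no cost in resources.

\begin{theorem}\label{thm:local}
Fix a QSN and a block-diagonal $W$. For every protocol $\cP$ there is a protocol $\cP'$ such that
\begin{enumerate}
\item every probe of $\cP'$ is a product state, and there are no ancillas;
\item each $R_k$ has the same distribution as in $\cP$;
\item the sensors are prepared and measured independently;
\item $E_W(\cP')\le3E_W(\cP)$.
\end{enumerate}
The constant $3$ is optimal, even if $\cP$ has no ancillas and $\cP'$ may use separable probes with global measurements.
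\end{theorem}

\begin{proof}
Let $\rho_k$ be the marginal of $\rho$ on sensor $k$, with the coherences between eigenspaces of $R_k$ removed. Removing them changes neither the distribution of $R_k$ nor the variance of any combination $X$ of this sensor's generators. Write $\rho_k=\sum_ip_i\ket i\bra i$ in an eigenbasis of $R_k$. Then $\Var_{\rho_k}X=V_{\rm d}+V_{\rm o}$, where
\begin{align*}
V_{\rm d}&=\textstyle\sum_ip_iX_{ii}^2-\left(\sum_ip_iX_{ii}\right)^2,\\
V_{\rm o}&=\textstyle\sum_{i<j}(p_i+p_j)|X_{ij}|^2 .
\end{align*}
Consider two ensembles with average $\rho_k$. The first prepares $\ket i$ with probability $p_i$, and its mean variance is $V_{\rm o}$. The second prepares $\sum_i\sqrt{p_i}e^{i\vartheta_i}\ket i$ with independent uniform phases. Its mean variance is
\begin{equation*}
V_{\rm d}+V_{\rm o}-\textstyle\sum_{i<j}2p_ip_j|X_{ij}|^2\ \ge\ V_{\rm d}+\tfrac12V_{\rm o},
\end{equation*}
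because $4p_ip_j\le(p_i+p_j)^2\le p_i+p_j$. Use the first ensemble with probability $1/3$ and the second with probability $2/3$. The mean variance is then at least $\frac23\Var_{\rho_k}X$, for all $X$ at once.

For any pure state $u$ there is a randomized projective measurement with $\I(X)=2\Var_uX$ for all $X$ (Proposition~\ref{prop:half} in the appendix). Applying this independently at each sensor gives a block-diagonal $\I'$ with $\I'_{[kk]}\ge(\Gamma_\rho)_{[kk]}/3$. Restricting each supremum in Eq.~\eqref{eq:cost} to the block containing $w_i$, we obtain
\begin{equation*}
E_W(\cP)\ge\sum_kE_{W_{[kk]}}\!\left((\Gamma_\rho)_{[kk]}\right)\ge\tfrac13E_W(\cP').
\end{equation*}
Optimality is Proposition~\ref{prop:three} in the appendix.
\end{proof}

For example, when a vector field is mapped with a given number of atoms, entanglement between sites or with memories reduces the root-mean-square error by at most $\sqrt3$. Theorem 2 of Ref.~\cite{pkd} loses no precision, but it needs ancillas and up to twice the resources. Under Heisenberg scaling, such a doubling is itself worth a factor of four in variance.

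Constant factors of this kind were known in special cases. Ballester \cite{ballester} found a gap of $2(D+1)/D$ between joint and separable measurements when a unitary in $SU(D)$ is probed with a maximally entangled state. Zhou and Chen \cite{zhouchen} showed that ancillas give only a constant gain in a particular Hamiltonian estimation problem. Theorem~\ref{thm:local} shows that Ballester's qubit value is the worst case over all generators, local weightings and resource constraints. The ensemble in its proof is an approximate form of the exact variance decompositions of Refs.~\cite{tothpetz,petzvirosztek}, which can fail for three or more observables.

\vspace{0.1cm}
\noindent{\bf Variances of one-body observables --}
For a general $W$ the off-diagonal blocks of $\Gamma_\rho$ matter, and $\rho$ can no longer be replaced by its marginals. We show that it can be replaced by a classically correlated state. Given a random product vector $u=\bigotimes_ku_k$, define
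\begin{equation*}
\Vc(X)=\E\av X_u^2-(\E\av X_u)^2,\qquad \Vq(X)=\E\Var_uX .
\end{equation*}
These are the classical and quantum parts of the variance in the separable state $\sigma=\E\ket u\bra u$, so that $\Var_\sigma X=\Vc+\Vq$.

\begin{theorem}\label{thm:variance}
For every state $\rho$ on $\bigotimes_k\mathcal H_k$ there is a finite ensemble of product vectors such that every one-body observable $X$ satisfies $\av X_\sigma=\av X_\rho$ and
\begin{equation}
\Var_\rho X\le\Vc(X)+2\Vq(X)\le2\Var_\sigma X .
\label{eq:variance}
\end{equation}
\end{theorem}

The proof compares an eigenvector with its closest product state and uses the first- and second-order conditions at the maximum. This device is the argmax rounding of Jeronimo, Wu and Xu \cite{jwx}, who used it to prove additive de Finetti bounds for symmetric states. Here there is no symmetry, and the resulting bound is multiplicative.

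\begin{proof}
We first show that, for one-body observables $Y$ and $Z_1,\dots,Z_n$, the largest eigenvalue $\lambda$ of $Y+\sum_jZ_j^2$ obeys
\begin{equation}
\lambda\le\max_u\Big[\av Y_u+\sum_j\big(\av{Z_j}_u^2+2\Var_uZ_j\big)\Big],
\label{eq:eig}
\end{equation}
where $u$ ranges over product unit vectors. Let $\Psi$ be an eigenvector for $\lambda$, and let $u$ maximize $|\av{u|\Psi}|$. Product vectors span the space, so we may take $c=\av{u|\Psi}>0$. For any one-body $X$ and real $t$, the vector $e^{tX}u$ is again a product vector. Maximality therefore gives
\begin{equation*}
\re\bra ue^{tX}\ket\Psi\le c\,\av{e^{2tX}}_u^{1/2},
\end{equation*}
with equality at $t=0$. The right side expands as
\begin{equation*}
c\left[1+t\av X_u+\tfrac{t^2}2\left(\av X_u^2+2\Var_uX\right)+O(t^3)\right].
\end{equation*}
Comparing the terms of first and second order,
\begin{align*}
\re\bra uX\ket\Psi&=c\av X_u,\\
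\re\bra uX^2\ket\Psi&\le c\left(\av X_u^2+2\Var_uX\right).
\end{align*}
Substituting these into $c\lambda=\re\bra u(Y+\sum_jZ_j^2)\ket\Psi$ proves Eq.~\eqref{eq:eig}.

Next fix a basis of the real space of one-body observables, and let $G_y$ be the observable with coordinate vector $y$. Define vectors $m_u,m_\rho$ and symmetric matrices $S_u,S_\rho$ by
\begin{align*}
y^Tm_u&=\av{G_y}_u,& y^TS_uy&=\av{G_y}_u^2+2\Var_uG_y,\\
y^Tm_\rho&=\av{G_y}_\rho,& y^TS_\rho y&=\av{G_y^2}_\rho .
\end{align*}
Let $\mathcal K$ consist of the pairs $(m,S-P)$, where $P\ge0$ and $(m,S)$ lies in the convex hull of the $(m_u,S_u)$. That hull is compact, so $\mathcal K$ is closed and convex.

If $(m_\rho,S_\rho)\notin\mathcal K$, there are a vector $y$ and a symmetric matrix $Q$ with
\begin{equation*}
y^Tm_\rho+\Tr QS_\rho>\sup_{(m,S)\in\mathcal K}\left(y^Tm+\Tr QS\right).
\end{equation*}
The supremum is finite only if $Q\ge0$, so we can write $Q=\sum_jz_jz_j^T$. Put $Y=G_y$ and $Z_j=G_{z_j}$. The left side is then at most $\lambda$, and the right side is the maximum in Eq.~\eqref{eq:eig}. This is a contradiction.

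Hence some finite ensemble has $\E m_u=m_\rho$ and $\E S_u\ge S_\rho$. That is, for all one-body $X$,
\begin{equation}
\av X_\rho=\E\av X_u,\quad\av{X^2}_\rho\le\E\big[\av X_u^2+2\Var_uX\big].
\label{eq:moments}
\end{equation}
Subtracting $\av X_\rho^2$ gives Eq.~\eqref{eq:variance}.
\end{proof}

Both terms in Eq.~\eqref{eq:variance} play a role. Take a maximally entangled pair of $D$-level sensors and $X=T\otimes1+1\otimes T^T$, with $\Tr T=0$ and $\Tr T^2=D$. Then $\Var_\rho X=4$. The ensemble $u=\xi\otimes\bar\xi$ with Haar-random $\xi$ has $\Vc=4/(D+1)$ and $\Vq=2D/(D+1)$, so the first inequality is an equality for every $D$. Classical correlations alone recover only a fraction $1/(D+1)$ of the variance, and local quantum fluctuations make up for the rest.

\vspace{0.1cm}
\noindent{\bf Estimating arbitrary functions of $\bs\phi$ --}
We call $\cP'$ a \emph{GHZ protocol} if each of its probes is a product state or has the form
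\begin{equation}
\frac1{\sqrt2}\Big(\bigotimes_{k\in S}\ket{a_k}+\bigotimes_{k\in S}\ket{b_k}\Big)\otimes\bigotimes_{k\notin S}\ket{c_k},
\label{eq:ghz}
\end{equation}
where $S$ is a set of sensors and $\av{a_k|b_k}=0$. The local vectors may include an ancilla. Such a probe can be made by local operations from one shared GHZ state of qubits. Two-branch probes are known to be optimal for a single function \cite{eldredge,ehrenberg,conlon}. Our main result is that they are nearly optimal for any number of functions.

\begin{theorem}\label{thm:main}
Fix any QSN. For every protocol $\cP$ there is a GHZ protocol $\cP'$ such that
\begin{enumerate}
\item each sensor has one ancilla qubit;
\item $(R_1,\dots,R_s)$ has the same joint distribution as in $\cP$;
\item each sensor, with its ancilla, is measured in a basis that depends only on the setting;
\item $\I'\ge\Gamma_\rho/4$, so $E_W(\cP')\le4E_W(\cP)$ for all $W$ simultaneously.
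\end{enumerate}
The constant $4$ is optimal, even if the local measurements may be adaptive. If no ancillas are allowed, conditions 2--4 hold with $6$ in place of $4$, and with $2$ if the generators commute.
\end{theorem}

\begin{proof}
Take the ensemble of Theorem~\ref{thm:variance}. It can be chosen so that every $u$ is a joint eigenvector of the $R_k$, with the eigenvalues distributed as in $\rho$ (Proposition~\ref{prop:resources}). In each repeat, draw two independent samples $u,u'$ and prepare
\begin{equation}
\tfrac1{\sqrt2}\left(\ket u\ket{0\cdots0}+\ket{u'}\ket{1\cdots1}\right),
\label{eq:flag}
\end{equation}
where ancilla $k$ is held at sensor $k$. This is of the form \eqref{eq:ghz}. The average state of the sensors is $\sigma$, so condition 2 holds. Proposition~\ref{prop:flag} gives local bases whose Fisher information is
\begin{equation}
\left(\av X_u-\av X_{u'}\right)^2+\Var_uX+\Var_{u'}X .
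\label{eq:flaginfo}
\end{equation}
Averaging over $u$ and $u'$, and using Eq.~\eqref{eq:variance},
\begin{equation*}
\I'(X)=2\Vc+2\Vq\ge\Var_\rho X .
\end{equation*}
By Eq.~\eqref{eq:qcrb}, this is condition 4.

Without ancillas we collect the two terms in different repeats. Probing with $u$ gives $2\Vq$, by Proposition~\ref{prop:half}. Proposition~\ref{prop:bare} gives ancilla-free GHZ probes that achieve the first term of Eq.~\eqref{eq:flaginfo}, and hence at least $2\Vc$ on average. Both choices satisfy condition 2. Using them with probabilities $2/3$ and $1/3$ yields
\begin{equation*}
\I'(X)\ge\tfrac23(\Vc+2\Vq)\ge\tfrac23\Var_\rho X,
\end{equation*}
which is $\I'\ge\Gamma_\rho/6$.

If the generators commute, let $u$ instead be the outcome of measuring $\rho$ in a product eigenbasis of the generators and the $R_k$. Then $\Vc=\Var_\rho X$, and Proposition~\ref{prop:bare} alone gives $\I'\ge\Gamma_\rho/2$. The optimality of the constant $4$ is Proposition~\ref{prop:four}.
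\end{proof}

Theorem~\ref{thm:main} identifies the source of every large advantage from entanglement in a QSN. Product probes already collect the $\Vq$ term of Eq.~\eqref{eq:variance} up to a constant. An unbounded gain must therefore come from $\Vc$, which GHZ states collect. For instance, let $s$ qubits point along a common random direction, and let $X=\sum_k\sigma_z^{(k)}$. Then $\Vq=2s/3$ and $\Vc=s^2/3$, which are the shot-noise and Heisenberg-limited terms for sensing a uniform vector field \cite{baumgratz}.

The proof also reduces the design of a network to a problem about separable states. Let $E_{\rm sep}$ be the infimum of $E_W(\Gamma_\sigma)$ over separable $\sigma$, subject to any constraint on the distribution of the resources. Here $\Gamma_\sigma$ is the covariance matrix of Eq.~\eqref{eq:qcrb}, and not the quantum Fisher information matrix of $\sigma$. Every admissible $\rho$ has an admissible $\sigma$ with $\Gamma_\rho\le2\Gamma_\sigma$, and Eq.~\eqref{eq:flag} attains $\Gamma_\sigma/2$ for any separable $\sigma$. So the optimum over all protocols lies between $E_{\rm sep}/2$ and $2E_{\rm sep}$.

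Condition 2 is stronger than equality of mean resources. If the probes of $\cP$ contain exactly $N$ photons, then so do those of $\cP'$. Theorem~\ref{thm:main} thus applies to the fixed-number phase imaging problem of Humphreys \emph{et al.}~\cite{humphreys}, which lies outside Theorem 1 of Ref.~\cite{pkd}. As in that reference, optical measurements may need a local phase reference.

Our guarantee differs in kind from that of Ref.~\cite{mao}, where the state is given and its parameter dependence is arbitrary. We use the locality of the generators and the freedom to change the probe, and in return the overhead is constant in the worst case. Finally, Theorems~\ref{thm:local} and \ref{thm:main} keep their constants when $\cP$ makes many passes through $U_{\bs\phi}$ with global controls in between. We show this at the end of the appendix.

\vspace{0.1cm}
\noindent{\bf Conclusions:}
We have bounded the value of entanglement in an arbitrary QSN at equal resources. For local quantities, product probes without ancillas are within a factor of three of the best protocol. For arbitrary quantities, GHZ probes with one ancilla qubit per sensor and local measurements are within a factor of four. Both constants are optimal. High-dimensional entanglement, large ancillas and joint measurements can therefore never improve the scaling of the precision beyond that of GHZ protocols.

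Some questions remain. For GHZ protocols without ancillas we have placed the best constant only between four and six. The ensemble of Theorem~\ref{thm:variance} is obtained by duality, and we give no efficient algorithm for finding it. Our results also concern local estimation under unitary evolution. Noisy evolution behaves differently, since ancillas give an exponential advantage in learning Pauli channels \cite{pauli}.

\appendix

\section{Completing the proof of Theorem 1}

Two steps were deferred: the construction of the measurement, and the optimality of the constant. We begin with two standard facts that are used again for Theorem~\ref{thm:main}.

First, refining a POVM cannot decrease the Fisher information, and forgetting a setting cannot increase it. For upper bounds it therefore suffices to consider a pure probe $\psi$ and a POVM $\{\ket f\bra f\}$ with unnormalized vectors $f$. Choose phases $\zeta_f$ with $\zeta_f\av{f|\psi}\ge0$. The probability $|\av{f|\psi}|^2$ has derivative $2|\av{f|\psi}|\im(\zeta_f\bra fX\ket\psi)$, so
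\begin{equation}
\I(X)\le4\sum_f\big[\im\big(\zeta_f\bra fX\ket\psi\big)\big]^2 .
\label{eq:rankone}
\end{equation}
This is an inequality only because outcomes of probability zero are included on the right.

Second, suppose that the state is $\psi+\sum_a\epsilon_a\psi_a$ to first order, with $\psi,\psi_1,\psi_2,\dots$ orthonormal. Rotate these vectors by a real orthogonal matrix $(o_{xa})$ whose column $o_{x0}$ has no zero entry, and complete the result to a basis. The amplitudes are $o_{x0}+\sum_a\epsilon_ao_{xa}$, so the Fisher information matrix for $\bs\epsilon$ is $4\sum_xo_{xa}o_{xb}=4\delta_{ab}$ \cite{matsumoto,ballester}. We call this a \emph{real measurement}.

Measurements that extract half the quantum Fisher information matrix of a pure state are known \cite{li}. We use the following projective version. Given a unit vector $u\in\mathbb C^D$, extend it to an orthonormal basis $e_0=u,e_1,\dots,e_{D-1}$. Put $z_0=1$, draw $z_1,\dots,z_{D-1}$ independently and uniformly from the unit circle, and define
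\begin{equation*}
\xi_x=\frac1{\sqrt D}\sum_{l=0}^{D-1}z_le^{2\pi ilx/D}e_l,\qquad x=0,\dots,D-1 .
\end{equation*}
These vectors are orthonormal, and we call them the \emph{random-phase basis} of $u$. They satisfy $\sqrt D\av{\xi_x|u}=1$. For Hermitian $X$ we have $\sqrt D\bra{\xi_x}X\ket u=\av X_u+\gamma$, where $\gamma=\sum_{l\ge1}\bar z_le^{-2\pi ilx/D}\bra{e_l}X\ket u$. For each fixed $x$, averaging over the phases gives
\begin{equation}
\E\gamma=\E\gamma^2=0,\qquad\E|\gamma|^2=\Var_uX .
\label{eq:gamma}
\end{equation}
For a product vector $u$, take an independent random-phase basis at each sensor and put $\gamma=\sum_k\gamma_k$. Then Eq.~\eqref{eq:gamma} holds for every one-body $X$, because variances add. It implies $\E[\im(\kappa\gamma)]^2=\frac12|\kappa|^2\Var_uX$ for any complex constant $\kappa$.

\begin{proposition}\label{prop:half}
Measuring each factor of a product probe $u$ in its random-phase basis gives $\I(X)=2\Var_uX$ for all one-body $X$.
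\end{proposition}

\begin{proof}
At $\epsilon=0$ all outcomes are equally likely, whatever the phases. To first order, each amplitude is proportional to $1-i\epsilon(\av X_u+\gamma)$. The logarithmic derivative of its probability is $2\im\gamma$, whose mean square is $2\Var_uX$.
\end{proof}

\begin{proposition}\label{prop:three}
Consider five qubit sensors, each with generators $\sigma_x,\sigma_y,\sigma_z$, and let $W$ be the $15\times15$ identity. Some ancilla-free protocol has $E_W=15/4$. Every ancilla-free protocol with separable probes has $E_W\ge45/4$.
\end{proposition}

\begin{proof}
Let $\Psi$ be a state in the five-qubit code \cite{five}. Its two-qubit marginals are maximally mixed, so $\Psi$ and the fifteen vectors $-i\sigma_j^{(k)}\Psi$ are orthonormal. A real measurement gives $\I_{ab}=4\delta_{ab}$, and hence $E_W=15/4$.

The second claim is an instance of the Gill--Massar bound \cite{gillmassar}, which we check directly. For a product probe $u$, rotate the axes so that $u_k=\ket0$. This leaves $\Tr\I$ unchanged. Let $\tilde u$ be $u$ with qubit $k$ flipped. Then $\sigma^{(k)}_zu=u$, $\sigma^{(k)}_xu=\tilde u$ and $\sigma^{(k)}_yu=i\tilde u$. For any measurement, Eq.~\eqref{eq:rankone} gives
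\begin{equation*}
\sum_j\I(\sigma_j^{(k)})\le4\sum_f|\av{f|\tilde u}|^2=4 .
\end{equation*}
So $\Tr\I\le20$, and this survives averaging over settings. Finally, $E_W\ge\sum_a1/\I_{aa}\ge15^2/20=45/4$.
\end{proof}

\section{Completing the proof of Theorem 3}

We treat in turn the resources, the measurement of the state \eqref{eq:flag}, the ancilla-free probes, and the optimality of the constant.

\begin{proposition}\label{prop:resources}
For every $\rho$ there is a finite ensemble of product joint eigenvectors of the $R_k$, with eigenvalues distributed as in $\rho$, such that Eq.~\eqref{eq:variance} holds for all $X=\sum_jv_jH_j$.
\end{proposition}

\begin{proof}
Let $P_{\bs r}=\bigotimes_kP_{k,r_k}$ project onto a joint eigenspace. Put $p_{\bs r}=\Tr P_{\bs r}\rho$ and, when this is nonzero, $\rho_{\bs r}=P_{\bs r}\rho P_{\bs r}/p_{\bs r}$. Each eigenspace is a tensor product of local spaces, and $X$ restricts to a one-body observable on it. Apply Theorem~\ref{thm:variance} to each $\rho_{\bs r}$ within its eigenspace, and mix the resulting ensembles with weights $p_{\bs r}$. Since $X$ commutes with $P_{\bs r}$, the moments $\av X_\rho$ and $\av{X^2}_\rho$ are the $p_{\bs r}$-averages of those of $\rho_{\bs r}$. Eq.~\eqref{eq:moments} is preserved under this average, and it implies Eq.~\eqref{eq:variance}.
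\end{proof}

\begin{proposition}\label{prop:flag}
For any product vectors $u,u'$, there is a randomized local projective measurement of the probe \eqref{eq:flag} whose Fisher information equals Eq.~\eqref{eq:flaginfo} for all one-body $X$.
\end{proposition}

\begin{proof}
At sensor $k$, let $\{\xi_x\}$ and $\{\xi_x'\}$ be independent random-phase bases of $u_k$ and $u_k'$. Measure the sensor and its ancilla in the orthonormal basis
\begin{equation*}
\tfrac1{\sqrt2}\left(\ket{\xi_x}\ket0+\tau_k\ket{\xi_x'}\ket1\right),
\end{equation*}
indexed by $x$ and $\tau_k$, where $\tau_1=\pm i$ and $\tau_k=\pm1$ for $k>1$. Put $\eta=\prod_k\bar\tau_k$, which equals $\pm i$, and write $m=\av X_u$ and $m'=\av X_{u'}$. To first order, each amplitude is a common constant times
\begin{equation*}
1+\eta-i\epsilon\left[m+\gamma+\eta(m'+\gamma')\right].
\end{equation*}
Here $\gamma$ and $\gamma'$ are independent and obey Eq.~\eqref{eq:gamma} for $u$ and $u'$, respectively.

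Since $|1+\eta|^2=2$, all outcomes are equally likely at $\epsilon=0$. Using $2/(1+\eta)=1-\eta$ and $2\eta/(1+\eta)=1+\eta$, the logarithmic derivative of the probability is
\begin{equation*}
\pm(m'-m)+\im[(1-\eta)\gamma]+\im[(1+\eta)\gamma'] .
\end{equation*}
For a fixed outcome, the last two terms are independent and have mean zero. Their mean squares are $\Var_uX$ and $\Var_{u'}X$. This gives Eq.~\eqref{eq:flaginfo}.
\end{proof}

\begin{proposition}\label{prop:bare}
Let $u,u'$ be product joint eigenvectors of the $R_k$. There is an ancilla-free GHZ protocol with local projective measurements and $\I(X)\ge(\av X_u-\av X_{u'})^2$ for all one-body $X$. Its resource distribution is the equal mixture of those of $u$ and $u'$.
\end{proposition}

\begin{proof}
Let $S$ be the set of sensors at which $u_k$ and $u_k'$ are not parallel. If $S$ is empty, we prepare $u$ and the claim is trivial. For $k\in S$, diagonalize
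\begin{equation*}
\ket{u_k}\bra{u_k}-\ket{u_k'}\bra{u_k'}=\delta_k\left(\ket{a_k}\bra{a_k}-\ket{b_k}\bra{b_k}\right),
\end{equation*}
with $\av{a_k|b_k}=0$ and $0<\delta_k\le1$. With $\Delta_k=\av{X_k}_{a_k}-\av{X_k}_{b_k}$, we have $\av X_u-\av X_{u'}=\sum_{k\in S}\delta_k\Delta_k$.

Draw independent signs $t_k$ with $\E t_k=\delta_k$, and exchange $a_k$ with $b_k$ whenever $t_k=-1$. Prepare the state \eqref{eq:ghz} with $c_k=u_k$, and write it as $\ket G=(\ket a+\ket b)/\sqrt2$. Measure one sensor of $S$ in a basis containing $(a_k\pm ib_k)/\sqrt2$, and the others in bases containing $(a_k\pm b_k)/\sqrt2$. Assign the value $\pm1$ to these outcomes and $0$ to any others.

The product $P$ of the values satisfies $P\ket G=i(\ket b-\ket a)/\sqrt2$. It therefore has mean $0$ and variance $1$, and
\begin{equation*}
\partial_\epsilon\av P=2\re\bra GP(-iX)\ket G=\av X_a-\av X_b=\sum_{k\in S}t_k\Delta_k .
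\end{equation*}
The Fisher information of a setting is at least $(\partial_\epsilon\av P)^2/\Var P$, by the Cauchy--Schwarz inequality. Averaging over the signs,
\begin{equation*}
\I(X)\ge\E\Big(\sum_{k\in S}t_k\Delta_k\Big)^2\ge\Big(\sum_{k\in S}\delta_k\Delta_k\Big)^2 .
\end{equation*}

It remains to check the resources. If $u_k$ and $u_k'$ lie in different eigenspaces of $R_k$, then $\delta_k=1$ and $t_k=1$, and we may take $a_k=u_k$ and $b_k=u_k'$. Otherwise $a_k$ and $b_k$ lie in their common eigenspace. In both cases $a$ has the same resource eigenvalues as $u$, and $b$ the same as $u'$.
\end{proof}

For the lower bound, let $n=D^2-1$, and let $T_1,\dots,T_n$ be traceless Hermitian $D\times D$ matrices with $\Tr T_aT_b=D\delta_{ab}$. Take two $D$-level sensors, with generators $T_a$ on the first and $T_a^T$ on the second. The functions of interest are $\theta_a=(\phi_{1,a}+\phi_{2,a})/2$, with unit weights.

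\begin{proposition}\label{prop:four}
In this network, some ancilla-free protocol has $E_W=n/16$. Every GHZ protocol with at most one ancilla qubit per sensor and local, possibly adaptive, measurements has
\begin{equation*}
E_W\ge\frac{n^2}{4D^2+8D^{3/2}+32D}.
\end{equation*}
The ratio of these two values tends to $4$ as $D\to\infty$.
\end{proposition}

\begin{proof}
Let $\Omega=\sum_i\ket{ii}$ and $\Phi=\Omega/\sqrt D$. The vectors $\Phi_a=(T_a\otimes1)\Phi=(1\otimes T_a^T)\Phi$ are orthonormal and orthogonal to $\Phi$. To first order, $\Phi$ evolves to $\Phi-2i\sum_a\theta_a\Phi_a$. A real measurement gives the Fisher information matrix $16\delta_{ab}$ for $\bs\theta$, so $E_W=n/16$.

Now put $X_a=T_a\otimes1+1\otimes T_a^T$, which generates a unit change of $\theta_a$. By Eq.~\eqref{eq:cost},
\begin{equation*}
E_W\ge\sum_a\frac1{\I(X_a)}\ge\frac{n^2}{\sum_a\I(X_a)} .
\end{equation*}
It suffices to bound $\sum_a\I(X_a)$ for a single setting, with probe $\psi$.

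The probe has Schmidt rank at most two between the sites, and each ancilla is a qubit. So its marginals $\rho_1,\rho_2$ on the two sensors have rank at most four. Let $\Pi$ project onto the support of $\rho_1$. The effects of an adaptive local measurement are separable, so we may refine it until every POVM vector is a product $f=f_1\otimes f_2$ across the sites.

Adjoin $T_0=1$, which only adds a non-negative term to the bound \eqref{eq:rankone}. Sums over $a$ now run from $0$ to $n$, and we have the completeness relations
\begin{gather*}
\textstyle\sum_aT_a^2=D^2,\qquad\sum_aT_a\otimes T_a^T=D\ket\Omega\bra\Omega,\\
\textstyle\sum_a(\Tr T_aM)^2=D\Tr M^2 ,
\end{gather*}
the last for any matrix $M$. Put $x_a=\bra fT_a\otimes1\ket\psi$ and $y_a=\bra f1\otimes T_a^T\ket\psi$. Using $2(\im z)^2=|z|^2-\re z^2$ in Eq.~\eqref{eq:rankone},
\begin{equation}
\sum_a\I(X_a)\le2\sum_a\av{X_a^2}_\psi+2\sum_f\Big|\sum_a(x_a+y_a)^2\Big| .
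\label{eq:split}
\end{equation}
We bound the right side in three parts.

\emph{Part (i) --} Since $\psi=\Pi\psi$, the expectation of $\ket\Omega\bra\Omega$ in $\psi$ is at most $\|\Pi\Omega\|^2=\Tr\Pi\le4$. Hence $\sum_a\av{X_a^2}_\psi\le2D^2+8D$.

\emph{Part (ii) --} Let $M_f$ be the partial trace of $\ket\psi\bra f$ onto the first sensor. Then $x_a=\Tr T_aM_f$ and $M_f=\Pi M_f$, so
\begin{equation*}
\Big|\sum_ax_a^2\Big|=D\left|\Tr(M_f\Pi)^2\right|\le D\|M_f\Pi\|_2^2 ,
\end{equation*}
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. Let $i$ run over an orthonormal basis of the range of $\Pi$, and $j$ over one of $\mathbb C^D$. Completeness of the POVM gives
\begin{equation*}
\sum_f\|M_f\Pi\|_2^2=\sum_{i,j}\big\|\,(\ket i\bra j)\,\psi\big\|^2=\Tr\Pi\le4 .
\end{equation*}
Thus $\sum_f|\sum_ax_a^2|\le4D$. The same argument applies to $y_a$.

\emph{Part (iii) --} Introduce a second copy of the network, labelled by primes. Then
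\begin{equation*}
\sum_ax_ay_a=D\bra{f\otimes f}\,(\ket\Omega\bra\Omega)_{12'}\ket{\psi\otimes\psi}.
\end{equation*}
The vector $(\ket\Omega\bra\Omega)_{12'}\ket{\psi\otimes\psi}$ equals $\Omega_{12'}\otimes\chi$, where $\|\chi\|^2=\Tr\rho_1\rho_2^T\le1$. Because $f$ is a product, $f\otimes f$ is also one copy of $f$ on sites $1,2'$ times another on sites $1',2$. Expand $\chi=\sum_\beta\ket\beta\otimes\chi_\beta$ over the four basis states of the ancillas at sites $1$ and $2'$. This gives
\begin{equation*}
\sum_ax_ay_a=D\sum_\beta\av{f|\Omega\otimes\beta}\av{f|\chi_\beta}.
\end{equation*}
By the Cauchy--Schwarz inequality and completeness of the POVM,
\begin{equation*}
\sum_f\Big|\sum_ax_ay_a\Big|\le D^{3/2}\sum_\beta\|\chi_\beta\|\le2D^{3/2}.
\end{equation*}

Substituting the three parts into Eq.~\eqref{eq:split},
\begin{align*}
\sum_a\I(X_a)&\le2(2D^2+8D)+2(8D+4D^{3/2})\\
&=4D^2+8D^{3/2}+32D .\qedhere
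\end{align*}
\end{proof}

\section{Protocols with control}

Suppose that each repeat of $\cP$ applies $U_{\bs\phi}$ a total of $L$ times, with arbitrary parameter-independent operations on the sensors and ancillas in between. We bound its information by a standard argument \cite{boixo}; see also Refs.~\cite{gorecki,conlon}.

Purify the whole protocol, including its settings. Let $\psi_t$ be the state just before pass $t$, at $\bs\phi_0$, and let $V_t$ be the unitary that takes it to the final state. The derivative of the final state is $-i\sum_tV_tX\psi_t$. Its component orthogonal to the final state has norm at most
\begin{equation*}
\sum_{t=1}^L\sqrt{\Var_{\psi_t}X}\le L\sqrt{\Var_{\bar\rho}X},
\end{equation*}
where $\bar\rho$ is the state of the sensors averaged over the passes. Hence $\I\le L^2\Gamma_{\bar\rho}$.

Now build $\cP'$ from $\bar\rho$ as in Theorem~\ref{thm:local} or Theorem~\ref{thm:main}, and let it also make $L$ passes, each followed by the local unitary $U_{\bs\phi_0}^\dagger$. This replaces $X$ by $LX$, and so multiplies $\I'$ by $L^2$. Both theorems therefore hold with the same constants, with the resource distributions averaged over the passes.

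\end{document}
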